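# Square-free graphs are robustly multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wrochna proved that for a square-free graph $K$, a tensor product $G\times H$ is $K$-colorable only if one of its factors is. We show that this theorem tolerates errors. Let $u(G)$ be the least fraction of edges whose deletion makes $G$ $K$-colorable. We prove that $u(G\times H)\ge c\min(u(G),u(H))^{44}$, where $c>0$ depends on none of the three graphs. The same holds when every edge of $K$ lies in at most one square, and when $K$ is the third power of a graph of girth above 12. The best bound one could hope for is of order $u(G)u(H)$. We reach it up to a factor $\log|V(G)|\log|V(H)|$ for all strongly multiplicative $K$, and up to a factor $\log^2(2/u(G\times H))$ for $K_3$, odd cycles and all circular cliques with $2<p/q<4$.

## 1 Introduction

A *$K$-coloring* of $G$ is a homomorphism $G\to K$. A $K$-coloring of either factor gives one of the tensor product $G\times H$, and $K$ is called *multiplicative* when a product is $K$-colorable only if some factor is. Hedetniemi conjectured this for all cliques. It holds for $K_3$ [ES85], but Shitov [Shi19] refuted it for large cliques, and it is now known to fail from $K_4$ on [Tar23, Raa26]. See [Zhu25] for a survey.

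On the positive side, odd cycles [HHMN88] and circular cliques $K_{p/q}$ with $2\le p/q<4$ [Tar05] are multiplicative. Extending a result of Delhommé and Sauer [DS02], Wrochna [Wro17] proved the same for every *square-free* graph, meaning one with no 4-cycle. Tardif and Wrochna [TW19] added the graphs in which every edge is in at most one square, and third powers of graphs of girth above 12. They showed that these graphs, like square-free ones, are *strongly multiplicative*: if $G,H$ are connected graphs with odd cycles $C,D$, and $(G\times D)\cup(C\times H)\to K$, then $G\to K$ or $H\to K$.

When neither factor is $K$-colorable, these theorems guarantee one violated edge in each map $V(G\times H)\to V(K)$. We show that when both factors are far from $K$-colorable, a constant fraction of the edges is violated. Write $u(G)=u_K(G)$ for the least fraction of edges of $G$ violated by a map $V(G)\to V(K)$. Our main result (Theorem 5.7) is that for every square-free $K$,
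$$u(G\times H)\ \ge\ c\,\min(u(G),u(H))^{44},\tag{A}$$
with an absolute constant $c>0$. The multiplicativity theorem of [Wro17] is the case $u(G\times H)=0$. The inequality also holds for both classes of [TW19]. With $c$ depending on $k$, it holds for the $k$-th power of any graph of girth above $4k$, for odd $k$. We know of no earlier bound independent of the sizes of $G$ and $H$, even for $K=K_3$.

The exponent cannot be less than 2. Take $F\not\to K$, and let $G$ and $H$ each consist of $F$ and a disjoint matching. Their product is bipartite outside $F\times F$, so $u(G\times H)\le u(G)u(H)/u(F)$, while $u(G)$ and $u(H)$ can be arbitrarily small. We match this example up to logarithms in two ways. For every strongly multiplicative $K$, and so for every square-free one, Theorem 3.2 gives
$$u(G\times H)\ \ge\ \frac{c\;u(G)\,u(H)}{\log|V(G)|\,\log|V(H)|}.\tag{B}$$
For $K=K_{p/q}$ with $2<p/q<4$, Theorem 4.4 gives
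$$u(G)\,u(H)\ \le\ C_{p/q}\;\varepsilon\log^2(2/\varepsilon),\qquad\text{where }\varepsilon=u(G\times H).\tag{C}$$
We do not settle whether the logarithms can be removed.

**Cycles and spectral gaps.** The proofs in [ES85, Wro17, TW19] follow an odd cycle of one factor around $K$. This is enough for (B). If $G$ and $H$ have large girth, however, a tiny fraction of violated edges can spoil every product of two cycles. For (A) and (C) we replace the odd cycle by a spectral gap: in a suitable part of a graph that is far from bipartite, a function that is nearly invariant under walks of length two is nearly invariant under single edges.

Playing a spectral gap in one factor against the other factor is familiar from cocycle superrigidity [Pop08, FM09]; see [MS04] for targets acting on trees. We use no results from that area. From [Wro17] we borrow the division into three cases: the cycles of $G$ are trivial, those of $H$ are, or everything winds around one closed walk. Coloring by medians in the universal cover is an idea of [TW19]. Dual certificates, which we also use, underlie the fractional and vector versions of Hedetniemi's identity [Zhu11, GRR+20].

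**Proof outline.** Section 2 introduces a random walk on arcs. Section 3 certifies that a graph is far from $K$-colorable, first by packing odd cycles, which gives (B), and then by a spectral gap. Section 4 treats maps to circles. Averaging winding numbers along random walks shows how to align the two maps given by the two orientations of an edge, and the maximum of the aligned maps colors a factor. This gives (C).

In Section 5 we lift a long random walk in the $H$-direction to a tree. If the lift stays near its start, it singles out a vertex that is stable along $H$. If it travels far, it singles out a vertex or a periodic line that is stable along $G$. A stable vertex lets us color a factor by medians, and a stable line leads back to Section 4.

## 2 Preliminaries

**Graphs.** The graphs $G,H,K$ are finite, nonempty and loopless, with no isolated vertices. The circular clique $K_{p/q}$ has vertex set $\mathbb Z_p$, with $i,j$ adjacent when $j-i\in\{q,\dots,p-q\}$. The *$k$-th power* of a graph joins the ends of all walks of length exactly $k$.

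We allow positive weights on the edges of $G$ and $H$, and measure fractions of edges by weight. Let $X$ and $Y$ be their sets of *arcs* (oriented edges). Each carries the probability measure $\pi$ proportional to the weights. Reversal of arcs is denoted by $\sigma$ on $X$ and by $\tau$ on $Y$. A pair $z=(gg',hh')$ in $Z=X\times Y$ is the arc of $G\times H$ with tail $(g,h)$ and head $(g',h')$. We give $Z$ the product measure and let $\sigma,\tau$ act on its coordinates. The reverse of $z$ is $\bar z=\sigma\tau z$.

**Steps.** A *step* from $x\in X$ stays at $x$ with probability $1/2$. Otherwise it keeps the tail or the head of $x$, with probability $1/4$ each, and resamples the arc from $\pi$ conditioned on that end. A *random step* is a step from $x\sim\pi$, and a *trajectory* is a sequence of steps. This chain is reversible and commutes with $\sigma$. Its operator $P$ has spectrum in $[0,1]$. Put
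$$\mathcal E(f)=\langle f,(1-P)f\rangle=\tfrac12\,\mathbb E|f(x)-f(x')|^2,$$
where $(x,x')$ is a random step. A real or vector-valued $f$ is *odd* if $f(\sigma x)=-f(x)$. Let $f_0(g)$ be the mean of $f$ over arcs with tail $g$. For odd $f$, the two ways of moving contribute equally, so
$$\mathcal E(f)=\tfrac12\,\mathbb E|f(gg')-f_0(g)|^2.\tag{1}$$

The same definitions apply to $Y$, so $Z$ has *$X$-steps* and *$Y$-steps*. The two arcs of such a step share their tail or their head. A *cell* is the product of a step in $X$ with a step in $Y$. Its four corners all share a tail, or all share a head, or form a closed 4-walk in $G\times H$ when alternate ones are reversed.

**Partial colorings.** A *partial coloring* is a map $\gamma:V(G)\to V(K)\cup\{\bot\}$, where $\bot$ means undefined. An arc is *covered* if its ends have adjacent colors. It is *faulty* if it has a colored end but is not covered. Let $\operatorname{err}(\gamma)$ be the measure of the faulty arcs.

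**Random choices.** A uniform threshold in an interval of length $\ell$ separates two numbers $a,b$ with probability at most $|a-b|/\ell$. We also use *correlated sampling* [KT02]: finitely many distributions on a finite set can be sampled jointly so that any two samples differ with probability at most the $\ell^1$ distance of their distributions.

Suppose auxiliary random choices make a few errors small on average and keep some probability at least a positive constant on average. By Markov's inequality, one outcome does all of this up to constant factors. We call taking such an outcome *fixing* the choices.

**Walks and trees.** A walk in a graph $M$ is *reduced* if it never backtracks. Walks are multiplied by concatenating and reducing. The reduced walks starting at $m$ are the vertices of a tree $T_m$, the universal cover. Its *root* is the empty walk, and each walk *lies over* its last vertex.

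A walk $W$ from $m$ to $m'$ gives an isomorphism $a\mapsto Wa$ from $T_{m'}$ to $T_m$. No nonzero power of a nonempty closed reduced walk fixes a vertex. Such a walk therefore preserves no finite nonempty set of vertices, and reflects no bi-infinite path.

## 3 Certificates of non-colorability

Partial colorings can be glued at a cost proportional to their total error.

**Lemma 3.1.** *Let $\gamma_j$ be partial colorings with weights $t_j\ge0$, and let $v(g)$ be the total weight of those that color $g$. There is a partial coloring $\gamma$ with $\operatorname{err}(\gamma)\le8\sum_jt_j\operatorname{err}(\gamma_j)$ that colors every $g$ with $v(g)\ge1/2$.*

*Proof.* Choose $s$ uniformly in $(1/4,1/2)$, and an infinite sequence of independent indices with probabilities proportional to $t_j$. If $v(g)>s$, color $g$ by the first $\gamma_j$ in the sequence that colors it.

Fix an arc, and let $b$ be the total weight of the $\gamma_j$ in which it is faulty. The values of $v$ at its ends differ by at most $b$, so exactly one end is colored with probability at most $4b$. If both ends are colored, consider the first $\gamma_j$ that colors either. With probability at least $1-4b$ it covers the arc, and then so does $\gamma$. ∎

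**Theorem 3.2.** *There is an absolute $c>0$ such that (B) holds for all $G,H$ and every strongly multiplicative $K$.*

*Proof.* Write $\pi(e)$ for the fraction of the weight on an edge $e$. Choose weights $t_C\ge0$ on the odd cycles of $G$, maximizing $t_G=\sum_Ct_C$ subject to
$$\sum_{C\ni e}t_C\le\pi(e)\ \text{ for all edges }e,\qquad\sum_{C\text{ covered by }\gamma}t_C\le\operatorname{err}(\gamma)\ \text{ for all partial colorings }\gamma.$$

We first show that $u(G)=O(t_G\log|V(G)|)$. By duality there are $\ell(e)\ge0$ and $s_\gamma\ge0$ with $\sum_e\pi(e)\ell(e)+\sum_\gamma s_\gamma\operatorname{err}(\gamma)=t_G$, such that $\ell(C)+\sum_{\gamma\text{ covers }C}s_\gamma\ge1$ for every odd cycle $C$. Apply Lemma 3.1 to the weights $s_\gamma$, and let $G_0$ be induced by the uncolored vertices. Every odd cycle of $G_0$ has $\ell$-length at least $1/2$. Hence $(g,0)$ and $(g,1)$ are at distance at least $1/2$ in $G_0\times K_2$.

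By [GVY96], any $r$ pairs of vertices, each at $\ell$-distance at least 1, can be separated by deleting edges of weight $O(\log(r+1))\sum_e\pi(e)\ell(e)$. Apply this in $G_0\times K_2$ with lengths $2\ell$, and delete the projections of the chosen edges. This makes $G_0$ bipartite, which proves the claim.

Define $t_D$ and $t_H$ in the same way for $H$. Let $\mu$ violate a fraction $\varepsilon=u(G\times H)$ of the edges. Call a pair of edges $(e,f)$ *bad* if $\mu$ violates an edge of $e\times f$. Bad pairs have measure at most $2\varepsilon$. Give each pair of odd cycles $(C,D)$ the weight $t_Ct_D$. The pairs $(C,D)$ containing a bad pair of edges then weigh at most $2\varepsilon$.

For an odd cycle $D$ of $H$, delete from $G$ each edge that forms a bad pair with an edge of $D$. Let $\gamma_D$ properly color all $K$-colorable components of what remains. Only deleted edges are faulty, so
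$$\sum_Dt_D\sum_{C\text{ covered by }\gamma_D}t_C\ \le\ \sum_Dt_D\sum_{f\in D}\Pr_e[(e,f)\text{ is bad}]\ \le\ 2\varepsilon.$$
The partial colorings $\gamma_C$ of $H$, defined symmetrically, satisfy the same bound. If $(C,D)$ contains no bad pair, apply strong multiplicativity to the remaining components that contain $C$ and $D$. It shows that $\gamma_D$ covers $C$ or $\gamma_C$ covers $D$. Therefore $t_Gt_H\le6\varepsilon$. ∎

To avoid the dependence on size we use a different object. A *certificate* for $G$ is a $\sigma$-invariant function $w:X\to[0,\infty)$ such that

- (C1) $\mathbb E[wf^2]\le\mathcal E(f)$ for every odd $f:X\to\mathbb R$, and
- (C2) $\mathbb E[w\cdot1_{\text{covered by }\gamma}]\le\operatorname{err}(\gamma)$ for every partial coloring $\gamma$.

Its *mass* is $\mathbb Ew$. Applying (C1) to $f=1_x-1_{\sigma x}$ shows that $w\le1$.

**Lemma 3.3.** *Let $w$ be a certificate.*

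*(a) If $w\equiv1/N$, then every function $\psi$ on $X$ satisfies $\Pr[\psi(x)\ne\psi(\sigma x)]\le2N\Pr[\psi(x)\ne\psi(x')]$, where $(x,x')$ is a random step.*

*(b) If $w\equiv1/N$ and $A\cap\sigma A=\emptyset$, then a random trajectory of $n$ steps lies in $A$ with probability at most $e^{-n/2N}\pi(A)$.*

*(c) Let $\kappa:X\to V(K)\cup\{\bot\}$. Call $x$ consistent if $\kappa(x)$ and $\kappa(\sigma x)$ are adjacent, and wrong if they are neither adjacent nor both $\bot$. If $x'$ is a resampling of $x$ that keeps the tail, then*
$$\mathbb E[w\cdot1_{\rm consistent}]\le\Pr[x\text{ is wrong}]+4\Pr[\kappa(x)\ne\kappa(x')].$$

*Proof.* For (a), apply (C1) to $f(x)=1_{\psi(x)=i}-1_{\psi(\sigma x)=i}$ and sum over the values $i$.

For (b), let $f$ be supported on $A$. Then $2\|f\|^2/N\le\mathcal E(f-f\circ\sigma)\le4\mathcal E(f)$. So $1_AP1_A$ has spectrum in $[0,1-\frac1{2N}]$.

For (c), let $\eta=\Pr[\kappa(x)\ne\kappa(x')]$. For each vertex $g$ choose a random arc $x_g$ with tail $g$, and put $\gamma(g)=\kappa(x_g)$. For some choice, the colors of the tail and head of $x$ are $\kappa(x)$ and $\kappa(\sigma x)$ outside a set of measure at most $2\eta$. Now apply (C2) and $w\le1$. ∎

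The next proof uses Trevisan's peeling and threshold rounding [Tre12].

**Lemma 3.4.** *If $u(G)\ge\delta>0$, then $G$ has a subgraph $G'$, carrying at least a fraction $\delta/2$ of the weight, for which the constant $\delta^2/162$ is a certificate.*

*Proof.* Say that a partial coloring *touches* the arcs with a colored end. Suppose the current graph has a partial coloring whose faulty arcs weigh less than $\delta/2$ times the arcs it touches. Then keep its colors, delete the colored vertices, and repeat. Let $G'$ be formed by the edges left at the end. The deleted edges that are not properly colored weigh at most $\delta/2$, so $G'$ weighs at least $\delta/2$. In $G'$, with its measure normalized, every partial coloring has $\operatorname{err}(\gamma)\ge\frac\delta2\Pr[\text{touched}]$. This gives (C2).

Let $f$ be odd on the arcs of $G'$, scaled so that $|f|\le1$, and let $\Delta^2=2\mathcal E(f)$. For a random arc $gg'$ put $a=f_0(g)$ and $b=f_0(g')$. By (1) and oddness, $\|a+b\|\le2\Delta$.

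Choose $s$ uniformly in $[0,1]$. Color the vertices with $f_0^2>s$ by two adjacent colors, according to the sign of $f_0$. The arc is touched with probability at least $a^2$, and faulty with probability at most $|a+b|(|a|+|b|)$. By Cauchy–Schwarz, $\frac\delta2\|a\|^2\le4\Delta\|a\|$. Hence $\|f\|\le\|a\|+\Delta\le9\Delta/\delta$, which is (C1). ∎

## 4 The case when $K$ is circular

For $K=K_{p/q}$, color $s\in\mathbb R/\mathbb Z$ by $\rho(s)=\lfloor ps\rfloor$. Points whose difference lies in $[q/p,1-q/p]$ get adjacent colors. Rounding by a random projection, in the spirit of [GW95], gives certificates of the best possible order.

**Lemma 4.1.** *For $K=K_{p/q}$ with $p/q>2$, every $G$ has a certificate of mass $c\,u(G)$, where $c>0$ depends only on $p/q$.*

*Proof.* Consider the functions $v=|f|^2+\sum_jt_j1_{\text{covered by }\gamma_j}$, where $f:X\to\mathbb R^d$ is odd, $d$ is arbitrary and $t_j\ge0$. The *cost* of such an expression is $\eta=\mathcal E(f)+\sum_jt_j\operatorname{err}(\gamma_j)$. We claim that $v\ge1$ implies $\eta\ge c\,u(G)$.

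Lemma 3.1 gives a partial coloring with error at most $8\eta$, such that $|f|^2\ge1/2$ on all arcs with two uncolored ends. Let $\Pi:\mathbb R^d\to\mathbb C$ have independent standard complex Gaussian entries. Color each remaining vertex $g$ by $\rho(\arg\Pi f_0(g)/2\pi)$. Put $s=\sin(\pi(\frac12-\frac qp))$. For vectors $a\ne0$ and $b$,
$$\Pr\big[\,|\Pi b|\ge s|\Pi a|\,\big]\le\frac{4|b|^2}{s^2|a|^2}.$$
Indeed, we may assume $|b|<s|a|/2$. The event then implies $|\Pi b'|\ge\frac s2|\Pi a|$, where $b'$ is the component of $b$ orthogonal to $a$. The squares of the two sides are independent exponential variables, so this has probability at most the ratio of their means.

Apply the estimate with $a=f(x)$ and $b=f_0(g)-f(x)$, both to an uncolored arc $x=gg'$ and to its reverse. If neither event occurs, the arguments at $g$ and $g'$ differ by half a turn, up to $\frac12-\frac qp$ of a turn, so the arc is properly colored. By (1), $u(G)\le(8+32/s^2)\eta$, as claimed.

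We may assume $u(G)>0$. The functions $v$ that have an expression of cost below $c\,u(G)$ form a convex set disjoint from $\{v\ge1\}$. Separating the two sets in the space of $\sigma$-invariant functions gives a nonzero $w\ge0$ with $\mathbb E[wv]\le\mathbb Ew$ on the first set. Normalize so that $\mathbb Ew=c\,u(G)$. By scaling, $\mathbb E[wv]$ never exceeds the cost of $v$. This gives (C1) and (C2). ∎

The following random trajectory, which we call a *probe*, takes the place of an odd cycle.

**Lemma 4.2.** *Let $w$ be a certificate of mass $W>0$, and let $t\ge1$ be an integer. From each $x$ with $w(x)>0$ there is a random finite trajectory, ending at an arc $x^*$, with the following properties when $x\sim w\pi/W$.*

*(a) The expected number of uses of each step is at most $t/W$ times its probability as a random step.*

*(b) Every odd $f$ satisfies $\mathbb E\big|\mathbb E[f(x^*)\mid x]\big|\le2^{-t}\max|f|$.*

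*Proof.* A *round* stops at the current arc $x$ with probability $w(x)/(1+w(x))$. Otherwise it takes a step and continues. Started in the support of $w$, it stops almost surely. The probe consists of $t$ rounds.

Start a round from the measure $w\pi$. The expected numbers of visits form the least nonnegative solution of $\nu=w\pi+\frac\nu{1+w}P$. Since $(1+w)\pi$ is a solution, the round takes at most $\pi(x)$ steps from $x$ on average, and stops there with mass at most $w(x)\pi(x)$. No mass is lost, so it stops with measure exactly $w\pi$. This proves (a).

For odd $f$, let $h(x)$ be the expected value of $f$ at the end of a round from $x$. Put $h=0$ on the components of the chain where $w$ vanishes. Then $h$ is odd and $(1-P+w)h=wf$. By (C1),
$$2\,\mathbb E[wh^2]\le\mathcal E(h)+\mathbb E[wh^2]=\mathbb E[wfh].$$
So each round at least halves the $L^2(w\pi)$ norm of odd functions, which proves (b). ∎

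With Section 5 in mind, we now let $K$ be arbitrary and allow partial maps to several circles. A *circle map* of width $k$ consists of:

- a set $I$ of labels, with a function $\rho_i:\mathbb R/\mathbb Z\to V(K)$ for each $i\in I$;
- for each vertex $v$ of $G\times H$, a label in $I\cup\{\bot\}$ and a position $\varphi(v)\in\mathbb R/\mathbb Z$, which is $0$ if the label is $\bot$;
- a displacement $d:Z\to[-k,k]$ with $d(\bar z)=-d(z)$.

An arc $z=vv'$ is *proper* in two cases. In the first, both ends have label $\bot$ and $d(z)=0$. In the second, both have the same label $i\in I$, we have $\varphi(v')=\varphi(v)+d(z)+\frac12$, and
$$\rho_i\big(\varphi(v)+s\,d(z)\big)\ \text{ is adjacent to }\ \rho_i\big(\varphi(v)+s'd(z)+\tfrac12\big)\quad\text{for }0\le s\le s'\le1.\tag{2}$$
An arc $z$ is *full* if $z$ and $\sigma z$ are proper with the same label in $I$. The reverse of a proper arc is proper, so fullness is invariant under $\sigma$ and $\tau$.

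For a step, put $\omega(z,z')=\pm\frac12(d(z')-d(z))$, with a plus sign for a common tail and a minus sign for a common head. A cell is *flat* if $\omega$ sums to zero around it. This is automatic unless its corners form a closed 4-walk. In that case the sum is, up to sign, the total displacement along that walk.

**Lemma 4.3.** *Let $w_G,w_H$ be certificates and let $0<\varepsilon\le1$. Suppose that in a circle map of width $k$, the improper arcs and the non-flat cells each have measure at most $\varepsilon$. Then*
$$\mathbb E\big[w_G(x)\,w_H(y)\,1_{(x,y)\text{ is full}}\big]=O_k\big(\varepsilon\log^2(2/\varepsilon)\big).$$

*Proof.* We may assume that the masses $W_G,W_H\le1$ are positive. Let $t=\lceil\log_2(2/\varepsilon)\rceil$, and let $\|\cdot\|$ be the distance to $0$ in $\mathbb R/\mathbb Z$.

The midpoint of $z=vv'$ is $m(z)=\varphi(v)+d(z)/2$. Along a step between proper arcs, $m$ changes by $\omega$ modulo 1. Put
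$$A(z)=m(\sigma z)-m(z)\in\mathbb R/\mathbb Z,\qquad\alpha(z,z')=\omega(\sigma z,\sigma z')-\omega(z,z')\in\mathbb R.$$
Since $\omega(\bar z,\bar z')=\omega(z,z')$, both $\sigma$ and $\tau$ change the sign of $\alpha$. For full $z$ we have $m(\tau z)=m(\sigma z)+\frac12$ and $A(\tau z)=-A(z)$. The sum of $\alpha$ around a random cell has expected absolute value $O(\varepsilon)$.

*Two potentials.* Let $-a(x,y)$ be the expected sum of $\alpha$ along the probe from $x$, with $y$ fixed. Let $-a'(x,y)$ be the expected sum along the probe from $y$, with $x$ fixed. Then $a$ is odd in $y$ and $a'$ is odd in $x$.

Take $x\sim w_G\pi/W_G$ and a random step $(y,y')$, and put $z=(x,y)$, $z'=(x,y')$. The probe and the step span a strip of cells. The sum of $\alpha$ around the strip equals the total of its sums around the cells, so by Lemma 4.2(a) it has expected absolute value $O(t\varepsilon/W_G)$. Average over the probe, and apply Lemma 4.2(b) to the side of the strip at $x^*$. We obtain
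$$\mathbb E\Delta=O(t\varepsilon/W_G),\qquad\text{where }\Delta=|a(z')-a(z)-\alpha(z,z')|.\tag{3}$$

Write $\mathbb E_w$ and $\Pr_w$ when $x\sim w_G\pi/W_G$ and $y\sim w_H\pi/W_H$ independently. Summing around the rectangle spanned by two independent probes gives
$$\mathbb E_w\big|a'(x,y)-a(x,y)+\mathbb E[a(x,y^*)-a'(x^*,y)\mid x,y]\big|=O\big(t^2\varepsilon/(W_GW_H)\big).$$
Now $\max_y|a(x,y)|$ is at most $2k$ times the expected length of the probe from $x$, and that length averages at most $t/W_G$. The same holds symmetrically for $a'$. So Lemma 4.2(b) bounds the last term, and
$$\mathbb E_w|a-a'|=O\big(t^2\varepsilon/(W_GW_H)\big).\tag{4}$$

*Coloring $H$.* Take $x\sim w_G\pi/W_G$ and a uniform threshold $s\in[0.3,0.4]$. We define $\kappa(y)$ when $z=(x,y)$ is full and $\|A(z)-a(z)\|<s$, a condition invariant under $\tau$. Let $\tilde A(z)$ be the real representative of $A(z)$ nearest to $a(z)$, so that $\tilde A(\tau z)=-\tilde A(z)$. Lift $m(z)$ to a real number $m$ and consider the two directed intervals
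$$\text{from }\ m-\tfrac{d(z)}2\ \text{ to }\ m+\tfrac{d(z)}2,\qquad\text{from }\ m+\tilde A(z)-\tfrac{d(\sigma z)}2\ \text{ to }\ m+\tilde A(z)+\tfrac{d(\sigma z)}2.$$
Let $b$ be the larger of their starting points and $b'$ the larger of their ending points. Put $\kappa(y)=\rho_i(b)$, where $i$ is the label of $z$.

The intervals for $\tau y$ are the same ones, reversed and shifted by $\frac12$. Thus $\kappa(\tau y)=\rho_i(b'+\frac12)$. If $b\le b'$, the interval ending at $b'$ passes through $b$. If $b>b'$, the interval starting at $b$ passes through $b'$. In both cases (2) shows that $y$ is consistent. So no arc is wrong.

Let $y'$ resample $y$ keeping the tail, and put $z'=(x,y')$. By (3) and $w_G\le1$, except with probability $O(t\varepsilon/W_G)$, the arcs $z,z',\sigma z,\sigma z'$ are proper and $\Delta<0.2$. Then $z$ is full if and only if $z'$ is, and $\|A-a\|$ changes by at most $\Delta$ between them. So the threshold separates them with probability at most $10\Delta$.

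If both colors are defined, then $\tilde A(z')-\tilde A(z)-\alpha(z,z')$ is an integer of absolute value less than $2s+\Delta<1$, hence zero. The difference between the two starting points is therefore the same at $y$ and $y'$. The first starting point lifts the position of the common tail of $z$ and $z'$, so $\kappa(y)=\kappa(y')$.

Lemma 3.3(c), averaged over $x$ and $s$, now gives
$$\Pr\nolimits_w[\,z\text{ is full and }\|A-a\|<0.3\,]=O\big(t\varepsilon/(W_GW_H)\big).$$

*Conclusion.* Exchanging $G$ and $H$ preserves $\alpha$ and replaces $A$ by $A+\frac12$ on full arcs. So the same bound holds for the event that $z$ is full and $\|A+\frac12-a'\|<0.3$. Every full arc with $|a-a'|<0.1$ belongs to one of the two events. Together with (4), this gives $\Pr_w[z\text{ is full}]=O(t^2\varepsilon/(W_GW_H))$. ∎

**Theorem 4.4.** *Let $K=K_{p/q}$ with $2<p/q<4$. Then (C) holds for all $G,H$, with its right side read as $0$ when $\varepsilon=0$.*

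*Proof.* Let $\mu$ violate at most a fraction $\varepsilon>0$ of the edges of $G\times H$. Use a single label, the coloring $\rho$, and the positions $\varphi=\mu/p$. On a violated arc put $d=0$. On any other arc $vv'$, let $d$ be the representative of $\varphi(v')-\varphi(v)-\frac12$ with $|d|\le\frac12-\frac qp<\frac14$.

The arcs that are not violated are then proper. The total displacement along a closed 4-walk of such arcs is an integer of absolute value below 1, hence zero. So the non-flat cells have measure at most $4\varepsilon$, and the arcs that are not full have measure at most $2\varepsilon$. Lemmas 4.1 and 4.3 give $c^2u(G)u(H)-2\varepsilon=O(\varepsilon\log^2(2/\varepsilon))$. The case $\varepsilon=0$ follows by taking a limit. ∎

## 5 The case when $K$ is square-free

We first isolate what the proof needs from $K$. A *skeleton of width $k$* for $K$ consists of:

- a graph $M$ with $V(K)\subseteq V(M)$;
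- for each arc $uv$ of $K$, a reduced walk $[uv]=[vu]^{-1}$ in $M$ from $u$ to $v$, of odd length at most $k$;
- maps $r_0,r_1:V(M)\to V(K)$, whose indices are read modulo 2.

These must satisfy the following conditions.

- (S1) For every closed walk $a,b,c,d,a$ in $K$, the product $[ab][bc][cd][da]$ is empty.
- (S2) For every $m$, the vertices $r_0(m)$ and $r_1(m)$ are adjacent. If $[uv]=m_0m_1\dots m_\ell$ and $i<j$, then $r_i(m_i)$ and $r_{\ell-j}(m_j)$ are adjacent.

**Lemma 5.1.** *A square-free graph has a skeleton of width 1. A graph with every edge in at most one square has a skeleton of width 3. For odd $k$, the $k$-th power of a graph of girth above $4k$ has a skeleton of width $k$.*

*Proof.* For a square-free $K$, take $M=K$ and $[uv]=uv$. Let $r_0(m)=m$, and let $r_1(m)$ be any neighbor of $m$. Both conditions are immediate.

If each edge is in at most one square, modify this construction as follows. Replace the edges of each square $abcd$ by two new vertices $s,t$ and the edges $as,cs,st,tb,td$. For $u\in\{a,c\}$ and $v\in\{b,d\}$ let $[uv]=ustv$. Put $r_1(s)=r_0(t)=a$ and $r_0(s)=r_1(t)=b$. The new edges form a tree, which gives (S1). In (S2), one color lies in $\{a,c\}$ and the other in $\{b,d\}$.

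For the $k$-th power of $M$, let $[uv]$ be the unique path of odd length at most $k$ from $u$ to $v$. The girth gives (S1). Let $r_0(m)=m$, and let $r_1(m)$ be a neighbor of $m$ in $M$. The two colors in (S2) are then joined in $M$ by an odd walk of length at most $k$. ∎

Fix $k\ge3$. Until Theorem 5.7 we assume, for contradiction, that the following exist for arbitrarily large integers $N$:

- a graph $K$ with a skeleton of width $k$;
- graphs $G,H$ for both of which the constant $1/N$ is a certificate;
- a map $\mu:V(G\times H)\to V(K)$ that violates at most a fraction $\varepsilon=N^{-21}$ of the edges.

Asymptotic notation refers to $N\to\infty$ along a sequence of such examples, and we pass to subsequences freely. Put $L=N^3$ and $n=N^{18}$.

Adding edges to $M$ preserves a skeleton, as does adding a vertex whose two colors are adjacent. So we may take $M$ to be complete, on at least three vertices. For an arc $z=vv'$ write $T_z=T_{\mu(v)}$, and let $D(z)=[\mu(v)\mu(v')]$. If $z$ is violated, let $D(z)$ instead be any reduced walk of length 1 or 3 from $\mu(v)$ to $\mu(v')$, subject to $D(\bar z)=D(z)^{-1}$.

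In this section $\omega(z,z')$ is a walk. It is empty for a step with a common tail, and it is $D(z)D(z')^{-1}$ for a step with a common head. It has even length at most $2k$, and we use it to identify $T_{z'}$ with $T_z$. Checking the two cases gives
$$D(z)\,\omega(\bar z,\bar z')=\omega(z,z')\,D(z').\tag{5}$$
By (S1), the product of $\omega$ around a cell is empty unless a corner is violated. The exceptional cells have measure at most $4\varepsilon$.

A *field* $F$ assigns to each $z$ either $\bot$ or an object in $T_z$, such as a vertex or a set of vertices. It is *parallel* along a step if $F(z)=\omega(z,z')F(z')$, or if both values are $\bot$. It is *$X$-stable* if it is parallel along a random $X$-step with probability $1-O(N^{-3})$, and *$Y$-stable* is defined likewise. It is *substantial* if it is defined with probability $\Omega(1)$.

To *transport* $F$ for $j$ steps, choose for each $y$ a random trajectory $y=y_0,\dots,y_j$. At $(x,y)$, take the value $F(x,y_j)$ and carry it back to $T_{(x,y)}$ by the product of $\omega$ along the trajectory. The same trajectory serves every $x$. Considering the strip of $j$ cells over a random $X$-step shows that
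$$\text{transport increases the probability of a non-parallel $X$-step by at most }4j\varepsilon\text{ on average.}\tag{6}$$
In the other direction, averaging the transported field makes it nearly parallel.

**Lemma 5.2.** *Attach a Hilbert space to each $T_m$, so that walks act by linear isometries. Let $\xi$ be a field of vectors of norm at most 1, and let $\xi_j$ be the expectation of its transport for $j$ steps. For a random $Y$-step, $\mathbb E\|\xi_j(z)-\omega(z,z')\xi_j(z')\|\le j^{-1/2}$.*

*Proof.* The operator $Q$ of expected transport for one step is self-adjoint. Its spectrum lies in $[0,1]$, since a step stays put with probability at least $1/2$. The expected square of the norm in question is $2\langle\xi,Q^{2j}(1-Q)\xi\rangle\le2/(2j+1)$. ∎

A *marker* is a substantial field of nonempty vertex sets lying within distance $N^{20}$ of the root. We first show that a marker stable along one factor would color the other.

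**Lemma 5.3.** *No marker is $X$-stable, and no marker is $Y$-stable.*

*Proof.* By symmetry, suppose that some marker is $X$-stable. Finite nonempty vertex sets have trivial stabilizers. We can therefore select a vertex from each such set compatibly with all the maps $a\mapsto Wa$, by making one choice in each orbit. This gives a substantial $X$-stable field of vertices. Put $J=\lceil N^{1/4}\rceil$. In this proof, *usually* means with probability $1-O(N^{-3/2})$.

*Enlarging the domain.* Let $p(z)$ be the probability that the transport of this field for $N^5$ steps is defined at $z$. Then $\mathbb Ep\ge2c$ for a constant $c>0$. Let $S=\{z:p(z)>s\}$, with $s$ uniform in $(c/2,c)$, so that $\Pr[S]\ge c$. By Lemma 5.2 for scalars, we can fix $s$ so that a random $Y$-step enters or leaves $S$ with probability $O(N^{-5/2})$.

Take $J$ independent transports, and let $a(z)$ be the first defined value. For $z\in S$, there is none with probability at most $e^{-cJ/2}$. By (6), we can fix the trajectories so that $a$ is undefined on a part of $S$ of measure $O(N^{-3})$, and is parallel along a random $X$-step with probability $1-O(JN^{-3})$.

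Let $b(z)=a(z)^{-1}$. This is a vertex of the forest $\bigsqcup_mT_m$, of depth at most $N^{21}$. Along a step where $a$ is defined and parallel, we have $b(z')=b(z)\,\omega(z,z')$.

*The coloring.* Take a random trajectory $x_0,\dots,x_{NJ}$ in $X$. For $y\in Y$, let $\nu_y$ be the measure that puts mass $2^i$ on each of $b(x_i,y)$ and $b(\sigma x_i,y)$, for every $i$. A *median* of a finitely supported measure on a tree is a vertex whose removal leaves only components with less than half of the mass. It is unique. It exists unless some edge splits the mass in half, as one sees by orienting each edge toward its heavier side.

Suppose that $(x_0,y)\in S$, that the points of $\nu_y$ are defined and lie in one tree at even distances from each other, and that $\nu_y$ has a median. Put $\kappa(y)=r_j(m)$, where the median lies over $m$ and $j$ is the parity of its distance to the points. In all other cases put $\kappa(y)=\bot$.

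*Comparing the measures.* Let $y$ be random, and let $y'$ resample it keeping the tail. Let $\psi(x)$ record the tree containing $b(x,y)$, the parity of its depth, and the two walks
$$U=b(x,y')\,b(x,y)^{-1},\qquad V=b(\sigma x,\tau y)\,D(x,y)^{-1}\,b(x,y)^{-1}.$$
Put $\psi(x)=\bot$ if one of these three values of $b$ is undefined.

Consider a step $(x,x')$ such that $a$ is parallel along the three steps involved and the cell $(x,x')\times(y,y')$ has no violated corner. The tree and the parity are unchanged, because $\omega$ has even length. The walk $U$ is unchanged, because the product around the cell is empty and so are its two $Y$-sides. The walk $V$ is unchanged by (5). Hence $\psi(x)\ne\psi(x')$ with probability $O(JN^{-3})$. By a union bound and Lemma 3.3(a), $\psi$ usually takes a single value on all the $x_i$ and $\sigma x_i$.

By Lemma 3.3(a) for $H$, the arcs $(x_0,y)$, $(x_0,y')$, $(x_0,\tau y)$ usually lie all outside $S$ or all inside it. If they lie outside, all three colors are $\bot$.

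Suppose they lie inside. Discarding further events of probability $O(N^{-3/2})$, we may assume that $a$ is defined at these arcs and, by Lemma 3.3(a), at $(\sigma x_0,\tau y)$. Then the common value of $\psi$ is not $\bot$. We may also assume that at both $y$ and $\tau y$, the trajectory and its $\sigma$-image contain no violated arc and no step where $a$ fails to be parallel.

The points of $\nu_y$ now lie in one tree at even distances. Moreover $\nu_{y'}=U\nu_y$, so $\kappa(y')=\kappa(y)$. Also $\nu_{\tau y}=V\nu'$, where $\nu'$ is obtained from $\nu_y$ by moving each point $b(x,y)$ to $b(x,y)D(x,y)$.

*Medians exist.* Since the masses are powers of two, an edge that splits $\nu_y$ in half must separate $b(x_i,y)$ from $b(\sigma x_i,y)$ for every $i$. In each step one of these two points stays fixed, so all the $b(x_i,y)$ lie on the same side of the edge.

For an oriented edge $e$ of the forest, let $A_e$ be the set of $x$ for which the path from $b(x,y)$ to $b(\sigma x,y)$ exists and traverses $e$. Then $A_e\cap\sigma A_e=\emptyset$ and $\sum_e\pi(A_e)\le2N^{21}$. By Lemma 3.3(b), the trajectory lies in some $A_e$ with probability at most $2N^{21}e^{-J/2}$. The same applies to $\tau y$. So we may assume that $\nu_y$ and $\nu'$ have medians $o$ and $o'$.

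*Consistency.* If $o=o'$, the colors of $y$ and $\tau y$ are $r_0(m)$ and $r_1(m)$ in some order, for one vertex $m$, so they are adjacent.

If $o\ne o'$, more than half of $\nu_y$ lies outside the branch at $o$ containing $o'$, and more than half of $\nu'$ lies outside the branch at $o'$ containing $o$. Hence for some $x$ among the $x_i$ and $\sigma x_i$, the path from $b(x,y)$ to $b(x,y)D(x,y)$ passes through $o$ and then $o'$. This path lies over a walk $[uv]$, so the colors are adjacent by (S2).

On average over the trajectory, the right side of Lemma 3.3(c) is thus $O(N^{-3/2})$, while its left side is at least $(c-o(1))/N$. This is a contradiction. ∎

A *line* is an unoriented bi-infinite path in some $T_m$ that lies over a periodic sequence of vertices, of period at most $2L$.

**Lemma 5.4.** *There is no substantial $X$-stable field of lines passing within distance $2L$ of the root.*

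*Proof.* Any two lines have a common period of at most $4L^2$, so distinct lines share fewer than $4L^2$ edges. To two distinct lines assign the vertices of their intersection or, if they are disjoint, of the shortest path between them. If both lines pass within distance $O(n)$ of the root, this set lies within distance $O(n)+4L^2\le N^{20}$ of it. Taking unions over pairs, Lemma 5.3 gives:

(∗) An $X$-stable field of finite sets of such lines contains two or more lines with probability $o(1)$.

*Making the line stable in both directions.* Suppose that the field in the statement exists. Let $q_z(\Lambda)$ be the probability that its transport for $n$ steps equals $\Lambda$ at $z$. Two independent transports are both defined at a random $z$ with probability $\Omega(1)$, by Jensen's inequality. By (6) and (∗), they are defined and distinct with probability $o(1)$. So $\mathbb E\|q_z\|_2^2\ge2c$ for a constant $c>0$, and $\max q_z\ge c$ with probability at least $c$.

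Along a random $X$-step, $\mathbb E\|q_z-q_{z'}\|_1=O(N^{-3})$ by (6). Along a random $Y$-step, $\mathbb E\|q_z-q_{z'}\|_2\le N^{-9}$ by Lemma 5.2. At most $2/c$ lines have $q_z>c/2$. Hence we can fix a threshold $s\in(c/2,c)$ for which $S(z)=\{\Lambda:q_z(\Lambda)>s\}$ is both $X$-stable and $Y$-stable.

By (5), the same is true of $S(z)\cup D(z)S(\bar z)$. Let $\Lambda(z)$ be the element of this set when it has exactly one, and $\bot$ otherwise. By (∗), the field $\Lambda$ is substantial. It is stable in both directions and satisfies $\Lambda(z)=D(z)\Lambda(\bar z)$.

For each vertex $v$ of $G\times H$, let $\Lambda(v)$ be the value at a random arc with tail $v$. Two independent arcs with the same tail are joined by an $X$-step and a $Y$-step that keep the tail. So we can fix these choices in such a way that all but $O(N^{-3})$ of the arcs $z=vv'$ are *regular*: they are not violated, and $\Lambda(v)=D(z)\Lambda(v')$ or both are $\bot$.

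*The period is odd.* Put two lines in the same class if a walk carries one to the other. The stabilizer of a line of least period $\ell$ consists of the translations by multiples of $\ell$. We can therefore give every line an orientation and a set of *origins*, spaced $\ell$ apart, compatibly with all walks.

For $z=vv'$ such that $\Lambda(v)$ has even least period, let $\psi(z)$ be the parity of the distance from the root to the origins. Otherwise let $\psi(z)=\bot$. If $z$ is regular and $\psi(z)\ne\bot$, then $\psi(\bar z)$ is the opposite parity, because $D(z)$ has odd length. It follows that $\psi$ is unchanged along steps between regular arcs. By Lemma 3.3(a) in both coordinates, $\psi(z)\ne\psi(\bar z)$ with probability $O(N^{-2})$. So even periods have probability $O(N^{-2})$, and we replace those lines by $\bot$. Regular arcs stay regular.

*A circle map.* Label $v$ by the class of $\Lambda(v)$, or by $\bot$. Let $\ell$ be the least period of $\Lambda(v)$. Number its vertices by integers along the orientation, with $0$ at an origin at even distance from the root. This numbering is unique modulo $2\ell$. The vertex $m_j\in V(M)$ under number $j$ depends only on the class and on $j$ modulo $\ell$. Put $\varphi(v)=j/2\ell$, where $j$ is the vertex of the line nearest to the root. For this class $i$, define
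$$\rho_i(s)=r_j(m_j),\qquad\text{where }j=\lfloor2\ell s\rfloor.$$
For a regular arc $z=vv'$ with label $i$, project the root and the vertex $D(z)$ of $T_z$ onto $\Lambda(v)$. Let $d(z)$ be the signed distance from the first projection to the second, divided by $2\ell$. On all other arcs put $d=0$.

Regular arcs are proper. Indeed, $D(z)$ has odd length, so the numberings at $v$ and $v'$ differ by $\ell$. This gives $\varphi(v')=\varphi(v)+d(z)+\frac12$. Condition (2) asks that $r_j(m_j)$ be adjacent to $r_{j'+1}(m_{j'})$ whenever $j,j'$ lie in this order between the two projections. For $j=j'$ this is the first part of (S2). For $j\ne j'$, both vertices lie on the path from the root to $D(z)$, at distances from the root congruent to $j$ and $j'$ modulo 2. So the second part of (S2) applies.

By (S1), a closed 4-walk of regular arcs lifts to a closed walk in the tree, so its total displacement is zero. Thus the improper arcs and non-flat cells have measure $O(N^{-3})$. Labels are unchanged along steps between regular arcs. By Lemma 3.3(a), $z$ and $\sigma z$ have different labels with probability $O(N^{-2})$. Full arcs therefore have measure $\Omega(1)$. Lemma 4.3 now gives $N^{-2}=O(N^{-3}\log^2N)$, a contradiction. ∎

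Let $W$ be the product of $\omega$ along a random $Y$-trajectory of $n$ steps from a random $z$. We regard $W$ as a vertex of $T_z$, and also as the path from the root to that vertex. It remains to show that $W$ can be neither short nor long.

**Lemma 5.5.** $\Pr[\,|W|\le10L\,]=o(1)$.

*Proof.* Suppose not, and put $\beta=1-1/L$. The kernel $\beta^{\operatorname{dist}(a,b)}$ on a tree is positive semidefinite [Haa79]: it is the probability that $a$ and $b$ stay connected when each edge is kept independently with probability $\beta$. Apply Lemma 5.2 in the Hilbert spaces defined by this kernel, with $\xi(z)$ the unit vector of the root. The functions $\Phi_z(a)=\mathbb E[\beta^{\operatorname{dist}(a,W)}\mid z]$ then satisfy, along a random $Y$-step,
$$\mathbb E\Delta\le N^{-9},\qquad\text{where }\Delta=\sup_a|\Phi_z(a)-\Phi_{z'}(a)|.$$
Let $\Phi_z^*=\max_a\Phi_z(a)$. Evaluating at the root shows that $\mathbb E\Phi^*_z\ge3c$ for a constant $c>0$.

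Few vertices come close to the maximum. If $a$ has parent $a^-$, then $\beta^{\operatorname{dist}(a,W)}-\beta\cdot\beta^{\operatorname{dist}(a^-,W)}$ equals $(1-\beta^2)\beta^{\operatorname{dist}(a,W)}$ when $a$ lies on the path $W$, and is zero otherwise. The numbers $\Phi_z(a)-\beta\Phi_z(a^-)$ are therefore nonnegative, with sum at most $1+\beta\le2$. If $\Phi_z^*\ge c$, every non-root vertex with $\Phi_z(a)\ge\Phi_z^*-\frac c{2L}$ contributes at least $\frac c{2L}$ to this sum. So there are $O(L)$ such vertices.

Choose $s\in[c,2c]$ and $s'\in[0,\frac c{2L}]$ uniformly. When $\Phi_z^*\ge s$, define
$$S(z)=\{a:\Phi_z(a)\ge\Phi_z^*-s'\}.$$
This field is substantial. Its vertices have $\Phi_z\ge c/2$, so they lie within distance $2kn+O(L)\le N^{20}$ of the root.

Along a step, exactly one of the two sets is defined with probability $O(\Delta)$. Each of $O(L)$ candidate vertices changes membership with probability $O(L\Delta)$. Since $L^2N^{-9}=N^{-3}$, we can fix $s,s'$ so that $S$ is a $Y$-stable marker, contrary to Lemma 5.3. ∎

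**Lemma 5.6.** $\Pr[\,|W|>10L\,]=o(1)$.

*Proof.* *Trim* a reduced walk by deleting $i$ edges at its start and $j$ edges at its end, where $i,j$ are independent and uniform in $\{2k,\dots,2k+L-1\}$. The result is a walk in $M$, or $\bot$ if fewer than $6L$ edges remain. Use correlated sampling to choose a trimmed walk $U(W)$ for all reduced walks $W$ of length at most $2kn$. If $|W|>10L$, then $U(W)\ne\bot$.

When $U(W)\ne\bot$, take the first subpath of the path $W$ that can be obtained by trimming and lies over $U(W)$. If $U(W)$ has a period of at most $2L$, extend this subpath to a line using the least period, and let $F(W)$ be that line. Otherwise let $F(W)$ be the first vertex of the subpath. In both cases $F(W)$ comes within distance $2L$ of the root. Choosing one trajectory for each $y$ turns $F$ into a field.

Consider a random $X$-step, with paths $W$ and $W'$ at its ends, both viewed in $T_z$. Except with probability $4n\varepsilon=O(N^{-3})$, the strip between the two trajectories has no violated corner. Then the starts of $W$ and $W'$ are within distance $2k$, and so are their ends. If $|W|\le4k$, both trimmed walks are $\bot$.

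Otherwise, the two paths share a subpath, traversed in the same direction, that omits at most $2k$ edges at either end of either path. Shifting $i$ and $j$ by at most $2k$ matches their trimmings. So their distributions are at distance $O(k/L)$, and $U(W)=U(W')$ with probability $1-O(N^{-3})$.

Suppose $U(W)=U(W')\ne\bot$. Both selected subpaths lie in the shared part, and one is a shift of the other by less than $L+2k\le2L$. If the shift is zero, then $F(W)=F(W')$. Otherwise the shift is a period of $U(W)$. Then $F(W)$ and $F(W')$ are lines of the same period that share at least $4L$ edges, so again they coincide.

If the lemma fails, we can thus fix the choices so that $F$ is substantial and $X$-stable. Its vertex part and its line part are both $X$-stable, and one of them is substantial. This contradicts Lemma 5.3 or Lemma 5.4. ∎

**Theorem 5.7.** *For every $k$ there is a $c_k>0$ such that, whenever $K$ has a skeleton of width $k$, all graphs $G,H$ satisfy*
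$$u_K(G\times H)\ \ge\ c_k\min(u_K(G),u_K(H))^{44}.$$
*In particular, one absolute constant serves all square-free graphs, all graphs with every edge in at most one square, and all third powers of graphs of girth above 12.*

*Proof.* We may assume $k\ge3$. Lemmas 5.5 and 5.6 contradict each other. So there is an $N_0=N_0(k)$ such that the examples assumed after Lemma 5.1 exist for no $N\ge N_0$.

Let $\delta=\min(u(G),u(H))>0$ and $N=\max(N_0,\lceil162/\delta^2\rceil)$. The subgraphs $G',H'$ from Lemma 3.4 both have the certificate $1/N$. Their product carries at least a fraction $\delta^2/4$ of the weight of $G\times H$. Every map to $V(K)$ violates more than a fraction $N^{-21}$ of the edges of $G'\times H'$. Hence $u(G\times H)\ge\delta^2N^{-21}/4\ge c_k\delta^{44}$. The last statement follows from Lemma 5.1. ∎

## 6 Conclusions

The proof of Theorem 5.7 uses no earlier multiplicativity theorem. Since its constant does not depend on $K$, it also applies to infinite square-free targets: the image of any map from $G\times H$ lies in a finite square-free subgraph.

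The natural final statement would be
$$u_K(G\times H)\ge c\,u_K(G)\,u_K(H)\qquad\text{for all square-free }K.$$
We have neither proved nor disproved it. Theorem 3.2 misses it by logarithms of the sizes of the factors. For odd cycles, Theorem 4.4 misses it by logarithms of the error, with a constant depending on the cycle.

We did not optimize the exponent 44, but reaching 2 with no dependence on size seems to need a new idea. On a circle, winding numbers can be averaged along a probe, and the errors then decay exponentially. We know of no substitute for this average in a free group of higher rank. We also do not know whether every strongly multiplicative graph admits a bound independent of the sizes of the factors.
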